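\documentclass[11pt,a4paper]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.1cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\KK}{\mathbb K}
\newcommand{\II}{\mathcal I}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\SL}{\widetilde{SL}(2,\mathbb R)}

\title[Closed Relative Equilibria of the Legendrian mKdV Flow]
{Closed Relative Equilibria of the Legendrian mKdV Flow\\
in Noncompact Sasakian 3-Space Forms:\\
Classification and Embedded Tori}
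\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the closed Legendrian curves that move by isometries under the
Hamiltonian flow of horizontal length, in the Heisenberg group and in the
universal cover of $SL(2,\mathbb R)$. Let $-a^2$ be the curvature of the
Reeb quotient. For every rational turn $q\in[0,1)$ per curvature period and
every maximal curvature $b>2a$ there is exactly one such curve up to
congruence, and there are no others. The curves with $q>0$ rotate, and
those with $q=0$ are the figure-eights.

A rotating curve sweeps out an embedded torus precisely when $q$ exceeds a
threshold, which increases strictly with $a/b$ and tends to one half. The
curve is then a negative torus knot. These results sharpen theorems of
Kobayashi and answer his questions on uniqueness, on the extent of the
rotating families, and on further hyperbolic and parabolic branches.
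\end{abstract}

\maketitle

\section{Introduction}

Horizontal length is a Hamiltonian on the space of closed Legendrian curves
in a Sasakian $3$-space form. Under its flow the Tanaka--Webster curvature
$k$ solves the focusing modified Korteweg--de Vries (mKdV) equation, up to
a shift of arclength. Calini, Ivey, and Musso~\cite{CIM} found this for the
$3$-sphere. Kobayashi~\cite{Ko} extended it to the simply connected models
$G_\lambda$, whose Reeb quotients have Gaussian curvature $2\lambda$. We
consider $\lambda\le0$ and put $a=\sqrt{-2\lambda}$. Thus $G_\lambda$ is the
Heisenberg group $H^1$ for $a=0$, and $\SL$ for $a>0$.

A closed curve is a \emph{relative equilibrium} if the flow moves it by
automorphisms of $G_\lambda$, up to reparametrization. Closed curves are
always traversed once, and two of them are \emph{congruent} if they differ
by an automorphism and possibly a reversal of direction. When $k$ is
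nonconstant with least period $L$, we define the \emph{turn} $q$, the
\emph{curvature scale} $b$, and the ratio $\varepsilon$ by
\[
 q=\frac1{2\pi}\left|\int_0^Lk\,ds\right|,\qquad b=\max|k|,\qquad
 \varepsilon=\frac{a^2}{b^2}.
\]

The main theorems of \cite{Ko} produce a rotating curve for each rational
$q\in(0,1)$, in $H^1$ and, when $b$ is sufficiently large, in $\SL$. They
also describe the figure-eights, for which $q=0$. Several questions are left
open there. Is the rotating curve unique? In $H^1$ this is verified for part
of the range by interval arithmetic. How far do the hyperbolic families
extend as $b$ decreases? Which other closed curves exist in $\SL$? In
particular, further families moved by boosts are expected in
\cite[Section~5]{Ko}. Our first theorem answers these questions.

\begin{maintheorem}[Classification]
\label{thm:main-classification}
Let $\lambda\le0$.
\begin{enumerate}
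\item Every closed relative equilibrium in $G_\lambda$ has nonconstant
curvature. The invariants $(q,b)$ define a bijection from the set of
congruence classes of closed relative equilibria onto
\[
 \bigl(\mathbb Q\cap[0,1)\bigr)\times(2a,\infty).
\]
\item If $q=p/n>0$ in lowest terms, the curve closes after $n$ curvature
periods and is moved by rotations. If $q=0$, it is a figure-eight with
curvature $2\sqrt m\,\omega\cn(\omega s;m)$, moved by translations in $H^1$
and by boosts in $\SL$. In particular, no closed relative equilibrium has a
parabolic generator or a curvature of the form $2\omega\dn(\omega s;m)$,
and only the figure-eights are moved by boosts.
\item For fixed $q$ the curve depends real analytically on $b$, and its
length decreases strictly from $\infty$ to $0$. Hence each level of the
Hamiltonian contains exactly one congruence class for each rational
$q\in[0,1)$.
\end{enumerate}
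\end{maintheorem}

This is Proposition~\ref{prop:closing} with Theorems~\ref{thm:flat},
\ref{thm:rotating}, and~\ref{thm:eight}. In the normalization $\lambda=-2$
of \cite{Ko}, the sharp condition on the scale is $b>4$, for every turn.

For $q>0$, lift the rotations of the base so that they fix the central Reeb
fiber pointwise. They sweep the curve into a surface of revolution. We say
that it is an \emph{embedded torus} if its meridian is a simple closed curve
disjoint from the axis. Embedded tori are obtained in \cite{Ko} for $q$
above a constant close to $0.78$, and in $\SL$ only for large $b$. We
determine the exact range.

\begin{maintheorem}[Swept tori]
\label{thm:main-tori}
There are a number $q_0\in(0,1/3)$ and an increasing homeomorphism
$q_\circ\colon[0,1/4)\to[q_0,1/2)$, real analytic on $(0,1/4)$, with the
following properties.
\begin{enumerate}
\item The curve with invariants $(q,b)$, $q>0$, sweeps out an embedded torus
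if and only if $q>q_\circ(a^2/b^2)$. In $H^1$ the condition is $q>q_0$. In
$\SL$ it holds at every scale if and only if $q\ge1/2$.
\item In the embedded case the curve with $q=p/n$ is a Legendrian torus knot
of type $(n,p-n)$, with Thurston--Bennequin number $-n(n-p)$ and rotation
number $\pm p$.
\end{enumerate}
\end{maintheorem}

Part~(1) is Theorem~\ref{thm:threshold}, and part~(2) is
Proposition~\ref{prop:knot}. One exact value is $q_\circ(24/169)=1/3$.
Numerically $q_0\simeq0.19$, but no proof depends on a numerical
calculation.

The idea is to draw one curvature profile on all hyperbolic planes at once.
The rotation number of its frame is then an elliptic integral $\Phi_m$ of a
variable $X$ that depends affinely on the curvature of the plane. The
enclosed area vanishes when $\Phi_m$ has the same value at the hyperbolic
point $X_-$ and at the Euclidean point $X_+$. Since $\Phi_m$ is unimodal,
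this identifies all closed curves. When the elliptic parameter $m$ varies
and the turn is fixed, $X_\pm$ obey a rational differential equation. That
equation preserves an inequality (Lemma~\ref{lem:key}), which enters the
proofs of both uniqueness and the threshold for embeddedness.

\medskip\noindent\emph{Related work.}
The projected curves are area-constrained elastica. Closed elastica without
the area constraint go back to Langer and Singer~\cite{LS}.
Heller~\cite{He} expresses the monodromy of constrained elastica in space
forms by Weierstrass functions, and observes that varying the curvature of
the space form is an isospectral deformation. Proposition~\ref{prop:rotation}
is a real form of that description, which also records the integer part of
the rotation number. Planar constrained elastica are studied in
\cite{ACCG,MMY,HSW}; for L.~Langer's work on those of zero area, see the
introduction of \cite{Ko}. The equation for $X_\pm$ is an isoperiodic
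deformation in the sense of Grinevich and Schmidt~\cite{GS}. Such
deformations have been applied to closed vortex filaments in \cite{CI} and
to equivariant tori of constant mean curvature in \cite{KSS}. The pointwise
criterion for embeddedness in Lemma~\ref{lem:meridian} is essentially
contained in \cite{Ko}; the new part is to decide where it holds.

\medskip\noindent\emph{Notation.}
We write $\KK=\KK(m)$ and $\mathbb E=\mathbb E(m)$ for the complete elliptic
integrals. The parameter ranges over $m<1$ and may be negative. Brackets
$\langle\cdot\rangle$ denote the mean over a period. A prime denotes the
derivative in $m$, and other derivatives are written as subscripts.

\section{Curvature profiles and the closing conditions}
\label{sec:closing}

We normalize the periodic profiles, compute the monodromy of their frames,
and list the cases in which the Legendrian lift closes.

\subsection{Normalized profiles}

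A Legendrian curve is a horizontal lift of its projection to the Reeb
quotient. Its curvature is the geodesic curvature of that projection and
determines it up to an automorphism. Let $T$ and $JT$ be the unit tangent
and normal of the projection. We use the following results from
\cite[Theorems~2.9 and~3.3, Propositions~3.5 and~3.7]{Ko}.

\begin{proposition}[Reduction to the base]
\label{prop:reduction}
Let $\lambda\le0$. The horizontal lift of a closed curve closes if and only
if the curve encloses zero signed area. A closed Legendrian curve is a
relative equilibrium if and only if its curvature $K$ satisfies
\begin{equation}
\label{eq:profile}
 K_{ss}+\tfrac12K^3+\alpha K=C
\end{equation}
for some constants $\alpha,C$. Put
\[
 f=\tfrac12K^2+\alpha+a^2,\qquad \psi=C+a^2K .
\]
The projection is then moved by the Killing field that restricts to
$Y=fT+K_sJT$. For $a>0$ this field is elliptic, parabolic, or hyperbolic
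according as the constant $\psi^2-a^2|Y|^2$ is positive, zero, or negative.
For $a=0$ it is a rotation if $C\ne0$ and a translation if $C=0$.
\end{proposition}

A closed curve of constant curvature in the base is a circle, and it
encloses nonzero area. So let $K$ be a nonconstant periodic solution of
\eqref{eq:profile}, with least period $L$ and extreme values $k_-<k_+$. Put
\[
 \Theta=\int_0^LK\,ds,\qquad u=\frac{k_++k_-}2,\qquad
 \sigma=\frac{k_+-k_-}2,\qquad R=\alpha+\frac{u^2+\sigma^2}2 .
\]
After reversing the curve if necessary, $u\ge0$, so that $b=u+\sigma$.
Comparing coefficients in the first integral of \eqref{eq:profile} gives
$C=uR$ and
\begin{equation}
\label{eq:first-integral}
 K_s^2=\tfrac14\bigl(\sigma^2-(K-u)^2\bigr)Q(K),\qquad
 Q(K)=(K+u)^2-\sigma^2+4R .
\end{equation}
Periodicity means that $Q>0$ on $[k_-,k_+]$. In particular
$Q(k_\pm)=4(u^2\pm u\sigma+R)>0$.

Replacing $(K(s),a)$ by $(tK(ts),ta)$, $t>0$, is a homothety of the base. It
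preserves closure, the vanishing of the area, and the numbers $q$,
$\varepsilon$, $aL$. We therefore let $a$ vary, and call $K$
\emph{normalized} if $u\ge0$, $K(0)=k_+$, and
\begin{equation}
\label{eq:normalization}
 (u^2+R)^2-u^2\sigma^2=1 .
\end{equation}
Define $m$, $B$ and two polynomials by
\begin{equation}
\label{eq:m}
 \sigma^2=2(u^2+R-B),\qquad B=1-2m,\qquad
 N(X)=X^2-2BX+1,\qquad \II(X)=XN(X).
\end{equation}
Then \eqref{eq:normalization} reads $R^2=N(u^2)$. The roots of $\II$ are
denoted by $X_1=0$, $X_2$, $X_3$. The last two are nonreal for $0<m<1$. For
$m\le0$ they are real, and we order them so that $X_2\le X_3$.

For $m<1$ set
\[
 c=\langle\cn^2(\cdot\,;m)\rangle\in(0,1),\qquad h=1-m+mc^2>0,\qquad
 \mu=\frac c{2(1-m)},\qquad X_0=B+2mc .
\]
We have $\mathbb E/\KK=1-m+mc$. With the classical formulas for $\KK'$ and
$\mathbb E'$ this gives
\begin{equation}
\label{eq:X0}
 X_0=\frac{2\mathbb E}{\KK}-1,\qquad N(X_0)=4mh,\qquad \KK'=\mu\KK,\qquad
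 X_0'=-(1-c)-\mu(1+X_0)=-\frac h{1-m}.
\end{equation}
Thus $X_0$ is strictly decreasing and has a single zero $m_*\in(0,1)$.
Since $X_0=1-2m(1-c)$,
\begin{equation}
\label{eq:order}
 B<X_0<1\quad(0<m<1),\qquad 0<X_2<1<X_0<B<X_3\quad(m<0).
\end{equation}
The function $y=\cn(s;m)$ satisfies $(y^2)_{ss}=2(1-m-2By^2-3my^4)$. Taking
the mean, we obtain
\begin{equation}
\label{eq:variance}
 2cX_0-h=-3m\bigl(\langle y^4\rangle-\langle y^2\rangle^2\bigr),
\end{equation}
which has the sign of $-m$.

\begin{lemma}[Parametrization]
\label{lem:profiles}
Normalized profiles correspond bijectively to the triples $(m,u,R)$ with
$u\ge0$ and $R^2=N(u^2)$ that satisfy one of
\[
 0<m<1,\ R>0;\qquad m=0,\ u^2>1,\ R>0;\qquad m<0,\ u^2\ge X_3 .
\]
The profile is
\begin{equation}
\label{eq:cn}
 K=u+\sigma\,\frac{y-\chi}{1-\chi y},\qquad y=\cn(s;m),\qquad
 \chi=\frac{u\sigma}{1+u^2+R}\in[0,1).
\end{equation}
It has $L=4\KK$ and $\alpha+u^2+\frac12\langle K^2\rangle=X_0$.
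\end{lemma}

\begin{proof}
By \eqref{eq:normalization},
$u^2\pm u\sigma+R=\bigl((1+\chi)/(1-\chi)\bigr)^{\pm1}$. The fractional
linear substitution in \eqref{eq:cn} maps $[-1,1]$ onto $[k_-,k_+]$, and
\[
 \sigma^2-(K-u)^2=\frac{\sigma^2(1-\chi^2)(1-y^2)}{(1-\chi y)^2},\qquad
 Q(K)=\frac{4(1-\chi^2)(1-m+my^2)}{(1-\chi y)^2}.
\]
So $Q>0$ on $[k_-,k_+]$ exactly when $m<1$, and \eqref{eq:first-integral}
becomes $y_s^2=(1-y^2)(1-m+my^2)$. As $R^2=(u^2-B)^2+4m(1-m)$, the three
listed cases are those in which \eqref{eq:m} gives $\sigma^2>0$. In each of
them $u^2+R>0$, so the construction can be reversed. Finally, comparing
partial fractions in $y$ shows that
\[
 \alpha+u^2+\tfrac12K^2=B+2my^2+2\bigl(\log(1-\chi y)\bigr)_{ss},
\]
and the mean of the right side is $X_0$.
\end{proof}

For a normalized profile drawn on the base of curvature $-a^2$, put
\[
 X_+=u^2,\qquad X_-=u^2-a^2,\qquad X_\circ=u^2-u\sigma+R,\qquad
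 P(X)=uX_\circ-k_-X .
\]
Comparison of coefficients gives the polynomial identity
\begin{equation}
\label{eq:square}
 \II(X)=P(X)^2+(X-X_+)(X-X_\circ)^2 .
\end{equation}
At a point where $K=k_-$ we have $\psi=P(X_-)$ and $f=X_\circ-X_-$.
Evaluating the constant $\psi^2-a^2|Y|^2$ there, and using
Lemma~\ref{lem:profiles}, we find
\begin{equation}
\label{eq:casimir}
 \psi^2-a^2(K_s^2+f^2)=\II(X_-),\qquad \int_0^Lf\,ds=L(X_0-X_-).
\end{equation}

\subsection{The rotation number of the frame}

Fix a normalized profile. For $a>0$ its Frenet equations, lifted to
$SL(2,\mathbb R)$, are
\[
 \Psi_s=U\Psi,\qquad \Psi(0)=I,\qquad
 U=\frac12\begin{pmatrix}0&-K-a\\K-a&0\end{pmatrix}.
\]
Put $M=\Psi(L)$. The projected curve closes after $n$ periods if and only if
$M^n=\pm I$. If $\theta/2$ is the polar angle of a solution vector, then
\begin{equation}
\label{eq:theta}
 \theta_s=K-a\cos\theta .
\end{equation}
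Let $\rho=L\lim_{s\to\infty}\theta(s)/s$ be the translation number of the
period map of this equation. It is continuous in $a\ge0$ and equals $\Theta$
at $a=0$.

Equation~\eqref{eq:theta} is also satisfied by the Euclidean tangent angle of
the curve in the half-plane $x_2>0$ with metric
$(dx_1^2+dx_2^2)/(ax_2)^2$. There $a\cos\theta\,ds=dx_1/x_2$, and the
differential of this form is $a^2$ times the area form. Hence a curve that
closes after $n$ periods satisfies
\begin{equation}
\label{eq:area}
 n(\Theta-\rho)=a^2\operatorname{Area}_{\rm sgn}.
\end{equation}

Define
\begin{equation}
\label{eq:Phi}
 \Phi_m(X)=2\KK\int_{\{t<X,\ \II(t)>0\}}\frac{X_0-t}{\sqrt{\II(t)}}\,dt .
\end{equation}
This function vanishes for $X\le0$ and tends to $-\infty$ as $X\to\infty$.
For $m\ge m_*$ it decreases strictly on $[0,\infty)$. For $m<m_*$ it first
increases strictly and then decreases strictly there. Its maximum is attained
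at $X_0$ if $m\ge0$, and on the whole interval $[X_2,X_3]$ if $m<0$. For
example,
\begin{equation}
\label{eq:Phi0}
 \Phi_0(X)=2\pi\min\bigl(\sqrt X,\,2-\sqrt X\bigr)\qquad(X\ge0).
\end{equation}

\begin{proposition}[Monodromy]
\label{prop:rotation}
Let $a>0$.
\begin{enumerate}
\item If $R\ge0$, then $\rho=\Phi_m(X_-)$ and $\Theta=\Phi_m(X_+)$. If $R<0$,
then $\rho<\Theta$.
\item If $\II(X_-)>0$, then $M$ is conjugate to the rotation through
$\rho/2$.
\item If $m<0$ and $X_2\le X_-\le X_3$, or if $X_-=0\ne X_0$, then $M$ has
infinite order.
\item If $X_-<0$, then $M$ has finite order if and only if
\begin{equation}
\label{eq:boost}
 \int_{X_-}^0\frac{X_0-t}{\sqrt{-\II(t)}}\,dt=0,
\end{equation}
and in that case $M=\pm I$.
\end{enumerate}
\end{proposition}

\begin{proof}
We write $X=X_-=u^2-a^2$ and regard it as the variable. By
\eqref{eq:profile} and \eqref{eq:casimir}, the matrix
\[
 V=\begin{pmatrix}-aK_s&-\psi-af\\ \psi-af&aK_s\end{pmatrix}
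\]
satisfies $V_s=[U,V]$ and $\det V=\II(X)$. Thus $V(s)=\Psi V(0)\Psi^{-1}$.
This matrix is nonzero because $K$ is nonconstant, and $V(0)$ commutes with
$M$. Hence
\[
 M=M_0I+M_1V(0),\qquad M_0^2+\II M_1^2=1,
\]
where $M_0,M_1$ are real analytic scalar functions of $X<u^2$. For $a>b$ the
period map of \eqref{eq:theta} takes $[-\pi,0]$ into its interior. So
$\rho=0$ and $M_1\ne0$ there.

Since $M^{-1}M_a=\int_0^L\Psi^{-1}U_a\Psi\,ds$ is traceless and
$\tr(VU_a)=af$, equation \eqref{eq:casimir} gives
$\tr M_a=aL(X_0-X)M_1$. This is the first of the identities
\begin{equation}
\label{eq:M-ode}
 (M_0)_X=-\KK(X_0-X)M_1,\qquad
 2\II(M_1)_X+\II_XM_1=2\KK(X_0-X)M_0 .
\end{equation}
The second follows by differentiating $M_0^2+\II M_1^2=1$ and cancelling
$M_1\not\equiv0$. Where $\II\ne0$, the eigenvalue $M_0+M_1\sqrt{-\II}$
therefore has logarithmic derivative
\begin{equation}
\label{eq:log-derivative}
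 -\KK(X_0-X)/\sqrt{-\II(X)} .
\end{equation}

Suppose $\II(X)>0$. Then $\psi(0)\ne0$, and $V(0)$ is conjugate in
$SL(2,\mathbb R)$ to $\sgn\psi(0)\sqrt\II$ times the rotation through
$\pi/2$. This proves (2) and gives
$e^{i\rho/2}=M_0+i\sgn\psi(0)M_1\sqrt\II$. By \eqref{eq:log-derivative},
\[
 \rho_X=\sgn\psi(0)\,\frac{2\KK(X_0-X)}{\sqrt{\II(X)}} .
\]
On an interval where $\II\le0$, the eigenvalues are real. So
$\rho\in2\pi\mathbb Z$ is constant there, and in particular $\rho=0$ for
$X\le0$.

If $R\ge0$, then $\psi(0)=uR+a^2b>0$. Integration gives $\rho=\Phi_m(X)$,
and letting $a\to0$ gives the value of $\Theta$. If $R<0$, then $m<0$ and
$u^2>X_3$. On $(X_3,u^2)$ the nonvanishing function $\psi(0)$ has the sign
of its limit $uR<0$. For $X\le X_2$ we have
$a^2\ge u^2-X_2\ge\sqrt{N(u^2)}=|R|$, so $\psi(0)>0$. By \eqref{eq:order},
$\rho$ is then nondecreasing in $X$ and strictly increasing on $[X_3,u^2]$.
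This proves (1).

When $\II\le0$, the matrix $M$ has finite order exactly when $M_1=0$. At a
zero of $\II$ other than $X_0$, the second identity in \eqref{eq:M-ode}
shows that $M_1\ne0$, because $M_0=\pm1$. At the ends of an interval where
$\II<0$, the moduli of the eigenvalues tend to $1$. This includes an end at
$a=0$, where $M$ is a rotation. Integrating \eqref{eq:log-derivative} from
$0$ now gives (4). On $(X_2,X_3)$ the logarithm of the modulus tends to zero
at both ends and has exactly one critical point. It cannot vanish in
between, and (3) follows.
\end{proof}

\begin{proposition}[The closed curves]
\label{prop:closing}
A normalized profile gives a closed Legendrian curve exactly in the following
cases.
\begin{enumerate}
\item[(i)] $a=0$, $0<m\le m_*$, $u^2=X_0$, and $\Phi_m(X_0)=2\pi q$ with $q$
rational.
\item[(ii)] $a>0$, $m<m_*$, $R>0$, and $X_-<X_+$ are the two solutions of
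$\Phi_m(X)=2\pi q$, where $q$ is rational and $0<2\pi q<\max\Phi_m$.
\item[(iii)] $a>0$, $m>m_*$, $u=0$, and $X_-$ is the unique negative solution
of \eqref{eq:boost}. Here $q=0$ and $X_-<X_0<0$.
\end{enumerate}
If $q=p/n>0$ in lowest terms, the curve closes after $n$ periods and rotates.
If $q=0$, then $K=2\sqrt m\cn(s;m)$, and the generator is a translation
in case \textup{(i)} and a boost in case \textup{(iii)}.
\end{proposition}

\begin{proof}
Let $a=0$; here we follow \cite[Remark~3.8]{Ko}. The vector
$\mathcal J=K_sT-fJT$ satisfies $\mathcal J_s=CT$. If $C=0$, it is a nonzero
constant, and each period advances the curve by $|\mathcal J|^{-1}\int f\,ds$
in the direction $J\mathcal J$. If $C\ne0$, the curve is $\mathcal J/C$ up to
a translation. Each period then rotates it through $\Theta$ and sweeps the
area $(2C)^{-1}\int f\,ds$. So closure requires $\int f\,ds=0$, that is,
$u^2=X_0$. This forces $m\le m_*$, and Lemma~\ref{lem:profiles} and
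\eqref{eq:order} exclude $m\le0$. For $m<m_*$ we have $C\ne0$, and the only
remaining condition is that $\Theta=\Phi_m(X_0)$ lie in $2\pi\mathbb Q$. The
case $m=m_*$ is the planar figure-eight elastica, which is closed and has
zero area \cite[Theorem~3.9]{Ko}.

Let $a>0$. By \eqref{eq:area}, the lift closes exactly when $M$ has finite
order and $\rho=\Theta$. By Proposition~\ref{prop:rotation}(1), the latter
condition means that $R\ge0$ and $\Phi_m(X_-)=\Phi_m(X_+)$.

Suppose $X_->0$. Part~(3) of that proposition excludes $X_-\in[X_2,X_3]$ for
$m<0$. The shape of $\Phi_m$ then shows that $m<m_*$ and that $X_-$, $X_+$
lie on the increasing and decreasing branches, below the maximum. In this
situation $\II(X_-)>0$, and part~(2) gives (ii).

Suppose $X_-\le0<X_+$. Then $\Phi_m(X_+)=0$ forces $X_0>0$, so $M$ has
infinite order by parts~(3) and~(4).

There remains $u=0$, where $\rho=\Theta=0$. If $X_0\ge0$, the integral in
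\eqref{eq:boost} is positive. If $X_0<0$, it is negative for
$X_0\le X_-<0$ and increases strictly to $\infty$ as $X_-$ decreases from
$X_0$. This gives (iii). The type of the generator follows from
Proposition~\ref{prop:reduction} and \eqref{eq:casimir}.
\end{proof}

The $\dn$ profiles are those with $R=0$, so none of them gives a closed
Legendrian curve. Part~(2) of Theorem~\ref{thm:main-classification} is now
proved.

\section{Uniqueness and the range of curvature scales}
\label{sec:uniqueness}

It remains to show that $q$ and $\varepsilon$ determine $m$, and to find
their range.

\subsection{Variation of the elliptic parameter}

Put
\[
 A(X)=2X\bigl(1-c+\mu(1+X)\bigr),\qquad
 \varkappa=A(X_0)=\frac{2X_0h}{1-m}.
\]

\begin{lemma}[The derivative of $\Phi_m$]
\label{lem:derivative}
The function $\Phi_m(X)$ is real analytic in $(m,X)$ where $\II(X)>0$, and
there
\[
 \partial_m\Phi_m(X)=-2\KK A(X)/\sqrt{\II(X)}<0 .
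\]
For $m\le0$ its maximum is $2\pi$.
\end{lemma}

\begin{proof}
Wherever $\II\ne0$,
\begin{equation}
\label{eq:exact}
 \partial_m\frac{\KK(X_0-X)}{\sqrt{|\II|}}
 =-\partial_X\frac{\KK A(X)}{\sqrt{|\II|}} .
\end{equation}
Indeed, $N'=4X$, $\KK'=\mu\KK$, and $(\KK X_0)'=-\KK(1-c+\mu)$. After
clearing denominators, \eqref{eq:exact} reduces to the two relations
$\mu(1+B)=c$ and $X_0=c+(1-c)B$.

If $N>0$ on $[0,X]$, the substitution $t=x^2$ in \eqref{eq:Phi} shows
analyticity, and integration of \eqref{eq:exact} gives the formula. This
covers everything except $m\le0$, $X>X_3$. Now the set
$\{0<m<1,\ X>0\}\cup\{m\le0,\ X>X_3\}$ is open and connected. On it
$\Phi_m(X)$ equals $\int_0^{4\KK}K\,ds$ for the profile with $u=\sqrt X$ and
$R=\sqrt{N(X)}$. This integral is real analytic by \eqref{eq:cn}, so the
formula extends by analytic continuation.

For $m<0$ the maximum $\Phi_m(X_3)$ is the total curvature of the profile
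with $R=0$. In that case $Q=(K+k_+)(K+k_-)$ and $k_->0$, so
\[
 \Theta=\int_{k_-}^{k_+}\frac{4K\,dK}{\sqrt{(k_+^2-K^2)(K^2-k_-^2)}}=2\pi .
\]
For $m=0$ see \eqref{eq:Phi0}.
\end{proof}

Call a function $X(m)$ \emph{transported} if $X'=A(X)/(X_0-X)$. By
Lemma~\ref{lem:derivative}, a solution of $\Phi_m(X)=\mathrm{const}$ with
$\II(X)>0$ and $X\ne X_0$ is transported. By \eqref{eq:exact}, so is the
solution $X_-$ of \eqref{eq:boost}. The root $X_1=0$ is transported. For
$m\ne0$ the same holds for $X_2$ and $X_3$, since these satisfy
$X'=-2X/(X-B)$ and $A(X)(X-B)=2X(X-X_0)$.

To a point $X$ we attach $w=1/(X_0-X)$, with the same subscript as $X$. For
$m\ne0,m_*$, equation \eqref{eq:X0} gives $w_2+w_3=c/h$. We put
\[
 \Lambda=w_1+\frac ch=w_1+w_2+w_3,\qquad
 g(w)=w^2\Bigl(\frac\Lambda2-w\Bigr),
\]
where the first expression for $\Lambda$ is used at $m=0$. The transport
equation can be written $X'=\varkappa w-2\mu X-2h/(1-m)$. Together with
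\eqref{eq:X0}, it shows that distinct transported points $X$, $\widetilde X$
satisfy
\begin{equation}
\label{eq:transport}
 \frac{(X-\widetilde X)'}{X-\widetilde X}=\varkappa w\widetilde w-2\mu,
 \qquad w'=2\mu w-\varkappa g(w).
\end{equation}

\subsection{The Heisenberg group}

\begin{theorem}[Monotonicity of the turn]
\label{thm:flat}
The function $m\mapsto\Phi_m(X_0)/(2\pi)$ is a strictly decreasing bijection
from $(0,m_*]$ onto $[0,1)$. Consequently
Theorem~\ref{thm:main-classification} holds in $H^1$.
\end{theorem}

\begin{proof}
For $0<m<m_*$ the point $X_0$ is critical for $\Phi_m$. So the derivative of
$\Phi_m(X_0)$ is $\partial_m\Phi_m(X_0)<0$. As $m\uparrow m_*$ the value
tends to $0$. For $0<m\le1/2$ we have
$|X_0-t|\le|t-B|+2m\le2\sqrt{N(t)}$. By dominated convergence the limit as
$m\downarrow0$ is therefore $\Phi_0(1)=2\pi$. Thus
Proposition~\ref{prop:closing}(i) gives exactly one normalized profile for
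each rational $q\in[0,1)$, and none for other turns. Homotheties supply each
scale and each length exactly once.
\end{proof}

\begin{remark}[The zero-area graph]
In \cite[Lemma~3.13]{Ko} the locus $u^2=X_0$ is shown to be a graph over
$r=k_-/k_+$. The continuous function $r(m)$ is therefore injective on
$(0,m_*]$, and $r(m_*)=-1$. Hence the turn increases strictly with $r$ along
the entire graph, as asked in \cite[Section~5]{Ko}.
\end{remark}

\subsection{Rotating curves in the special linear group}

For $0<q<1$ let $m_q\in(0,m_*)$ be the parameter with
$\Phi_{m_q}(X_0)=2\pi q$. By Lemma~\ref{lem:derivative} and
Theorem~\ref{thm:flat}, the pairs with $0<2\pi q<\max\Phi_m$ form the set
\[
 \UU=\{(m,q):0<q<1,\ m<m_q\}.
\]
On $\UU$ the two solutions $0<X_-<X_0<X_+$ of $\Phi_m(X)=2\pi q$ are real
analytic. They determine a profile with $u=\sqrt{X_+}$ and
$R=\sqrt{N(X_+)}$, and a base with $a^2=X_+-X_-$. Here $q$ need not be
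rational, and primes are taken with $q$ fixed. We write
$d_\pm=|X_\pm-X_0|$, so that $w_-=1/d_-$ and $w_+=-1/d_+$. Note that
$\varkappa$ and $\Lambda$ are positive on $\UU$.

\begin{lemma}[An invariant inequality]
\label{lem:key}
The function $F=2w_-+w_+-\Lambda$ is positive on $\UU$.
\end{lemma}

\begin{proof}
Fix $q$. As $m\uparrow m_q$, the points $X_\pm$ approach a nondegenerate
maximum of $\Phi_{m_q}$. Hence $d_\pm\to0$, $d_-/d_+\to1$, and
$F\to+\infty$. At $m=0$, equation \eqref{eq:Phi0} gives $X_-=q^2$ and
$X_+=(2-q)^2$, while $X_0=1$ and $\Lambda=3/2$. So
\[
 F=\frac{1-3q+9q^2-3q^3}{2(1-q^2)(3-q)}>0 .
\]
It now suffices to prove that $F'<0$ at any zero of $F$ with $m\ne0$, since
then $F$ cannot have a largest zero.

At such a zero, \eqref{eq:transport} gives $F'=-\varkappa\Gamma$, where
\[
 \Gamma=2g(w_-)+g(w_+)-g(w_1)-g(w_2)-g(w_3).
\]
Both triples $(w_-,w_-,w_+)$ and $(w_1,w_2,w_3)$ have sum $\Lambda$. With
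$H(t)=(6t-\Lambda)(t-\frac23\Lambda)^2$, expansion gives
\[
 g(t+e)+g(t-e)+g(\Lambda-2t)=H(t)-(6t-\Lambda)e^2-\tfrac1{18}\Lambda^3 .
\]
Hence, if $t\pm e$ are any two of $w_1,w_2,w_3$,
\begin{equation}
\label{eq:Gamma}
 \Gamma=H(w_-)-H(t)+(6t-\Lambda)e^2 .
\end{equation}
As $w_+<0$, we have $w_->\Lambda/2$ and $H(w_-)\ge0$. By
\eqref{eq:variance}, the number $2\Lambda-3w_1=(2cX_0-h)/(hX_0)$ has the sign
of $-m$.

If $m>0$, take $t\pm e$ to be the conjugate pair $w_2,w_3$. Then $e^2<0$ and
$6t-\Lambda=2\Lambda-3w_1<0$. So $H(t)<0$, and $\Gamma>0$.

If $m<0$, take $t+e=w_2$ and $t-e=w_1$, so that $e>0$. From $X_+>X_3$ we get
$w_3<w_+$, and hence $t>w_->\Lambda/2$. If $t\le\frac23\Lambda$, then
$H(w_-)>H(t)$, because $H$ decreases on $[\frac13\Lambda,\frac23\Lambda]$.
If $t>\frac23\Lambda$, then $w_1<\frac23\Lambda$ gives
$e>t-\frac23\Lambda>0$, and so $(6t-\Lambda)e^2>H(t)$. In both cases
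\eqref{eq:Gamma} gives $\Gamma>0$.
\end{proof}

Let $u_j=\sqrt{X_+-X_j}$, $j=1,2,3$, be the principal square roots. By
\eqref{eq:m},
\[
 u_1=u,\qquad u_2+u_3=\sigma,\qquad u_2u_3=R,\qquad b=u_1+u_2+u_3 .
\]
For $m\ne0$ we have $u_2-u_3=(X_3-X_2)/\sigma$ and
$w_2-w_3=(X_2-X_3)/(4mh)$. Therefore
\begin{equation}
\label{eq:S0}
 S_0:=u_2w_2+u_3w_3=\frac1h\Bigl(\frac{c\sigma}2+\frac{2(1-m)}\sigma\Bigr),
\end{equation}
and the last expression defines $S_0$ at $m=0$. Put
\[
 S=uw_1+S_0,\qquad W=bw_--S .
\]
By \eqref{eq:transport}, $u_j'=u_j(\frac12\varkappa w_+w_j-\mu)$ for $m\ne0$,
and $(\log a^2)'=\varkappa w_+w_--2\mu$. It follows, by continuity also at
$m=0$, that
\begin{equation}
\label{eq:eps-prime}
 (\log\varepsilon)'=-\frac{\varkappa W}{d_+b},\qquad
 \bigl(\log(aL)^2\bigr)'=\varkappa w_+w_-<0 .
\end{equation}

\begin{lemma}[Monotonicity of the scale]
\label{lem:W}
The function $W$ is positive on $\UU$.
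\end{lemma}

\begin{proof}
Since $w_->w_1$, it is enough to show that $\sigma w_->S_0$.

Let $m\ge0$. Then $h\ge1-m$ and $R\ge|X_+-B|$, so
$\sigma^2\ge4(X_+-B)\ge4d_+$. By \eqref{eq:S0} and Lemma~\ref{lem:key},
\[
 \frac{S_0}\sigma\le\frac c{2h}+\frac1{2d_+}<\frac{\Lambda-w_+}2<w_- .
\]

Let $m<0$, and put $d_2=X_0-X_2$, $d_3=X_3-X_0$. From \eqref{eq:order} and
$X_2X_3=1$ we get
\[
 1>\frac{d_2}{d_3}>\frac{1-X_2}{X_3-1}=\sqrt{\frac{X_2}{X_3}} .
\]
The equation $\Phi_m(X_-)=\Phi_m(X_+)$ reads
\[
 \int_0^{X_2-X_-}\frac{(d_2+t)\,dt}{\sqrt{t(X_3-X_2+t)(X_2-t)}}
 =\int_0^{X_+-X_3}\frac{(d_3+t)\,dt}{\sqrt{t(X_3-X_2+t)(X_3+t)}} .
\]
The left integrand is the larger one, because
$(d_2+t)/(d_3+t)\ge d_2/d_3>\sqrt{X_2/X_3}$. Hence $X_2-X_-<X_+-X_3$. We thus
have the two bounds
\[
 \frac{X_2-X_-}{X_3-X_-}<\frac{X_+-X_3}{X_+-X_2}=\frac{u_3^2}{u_2^2},\qquad
 \frac{X_2-X_-}{X_3-X_-}<\frac{X_2}{X_3}<\frac{d_2^2}{d_3^2}.
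\]
Their geometric mean shows that
\[
 \sigma w_--S_0
 =\frac1{d_-}\Bigl(u_3\frac{X_3-X_-}{d_3}-u_2\frac{X_2-X_-}{d_2}\Bigr)>0 .
 \qedhere
\]
\end{proof}

\begin{theorem}[The rotating families]
\label{thm:rotating}
The map $(m,q)\mapsto(q,\varepsilon)$ is a real analytic diffeomorphism from
$\UU$ onto $(0,1)\times(0,1/4)$. For fixed $q$, the product $aL$ increases
strictly from $0$ to $\infty$ with $\varepsilon$.
\end{theorem}

\begin{proof}
By \eqref{eq:eps-prime} and Lemma~\ref{lem:W}, both $\varepsilon$ and $aL$
have negative derivative in $m$. As $m\uparrow m_q$, we have $a\to0$ and
$b^2>X_0(m_q)>0$, so both tend to $0$.

Let $m\to-\infty$. Then $X_3>|m|$ and $\KK\sqrt{|m|}\to\infty$. For $t>X_3$
we have $t-X_0>t-B>\sqrt{N(t)}$, and hence
\[
 2\pi(1-q)=\Phi_m(X_3)-\Phi_m(X_+)\ge4\KK\bigl(\sqrt{X_+}-\sqrt{X_3}\bigr).
\]
Thus $X_+/X_3\to1$. Since $0<X_-<X_2<1$, we obtain
\begin{equation}
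\label{eq:soliton}
 u_2/u\to1,\qquad u_3/u\to0,\qquad a/u\to1 .
\end{equation}
Therefore $\varepsilon\to1/4$ and $aL=4a\KK\to\infty$.
\end{proof}

\begin{remark}[Parabolic limits]
Fix $m$. As $q\downarrow0$, the point $X_-$ tends to $0$ and $X_+$ to the
positive zero of $\Phi_m$. For $m<0$ and $q\uparrow1$, they tend to $X_2$ and
$X_3$. The two limits of $\varepsilon$ are analytic and nonincreasing in $m$,
on $(-\infty,m_*)$ and $(-\infty,0)$ respectively. Each runs from $1/4$ to
$0$, by the estimate above and because $X_+-X_-\to0$ at the right endpoint.
So they are strictly decreasing, and the inverse functions converge as well.
Thus for fixed $\varepsilon\in(0,1/4)$ the rotating profiles converge, at
both ends of the $q$-interval, to profiles with $\II(X_-)=0$. The limits have
parabolic generators and do not close. In contrast with $H^1$, the limit as
$q\downarrow0$ has $u>0$ and is not the figure-eight.
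\end{remark}

\subsection{Figure-eights in the special linear group}

The curves of Proposition~\ref{prop:closing}(iii) are those of
\cite[Theorem~3.23]{Ko}. It is proved there that, for $a=2$, the closing
frequency of $2\sqrt m\,\omega\cn(\omega s;m)$ satisfies $\omega>2$. In our
normalization $X_-=-4/\omega^2$, so
\begin{equation}
\label{eq:eight-bound}
 -1<X_-<X_0<0 .
\end{equation}

\begin{theorem}[The boost family]
\label{thm:eight}
Along this family $m\mapsto\varepsilon$ is an increasing real analytic
diffeomorphism from $(m_*,1)$ onto $(0,1/4)$, and $aL$ increases strictly
from $0$ to $\infty$.
\end{theorem}

\begin{proof}
Here $a^2=-X_-$ and $\varepsilon=-X_-/(4m)$. The zero $X_-$ of
\eqref{eq:boost} is simple, and so it is analytic in $m$. Put $d_-=X_0-X_-$.
We apply \eqref{eq:transport} to $X_-$ and $X_1$, and use
$1+X_0=2(1-m+mc)$. This gives
\[
 \bigl(\log(aL)^2\bigr)'=\frac{2h}{(1-m)d_-}>0,\qquad
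 (\log\varepsilon)'=\frac{4mh-(1+X_0)d_-}{2m(1-m)d_-}.
\]
The last numerator is positive. Indeed, \eqref{eq:eight-bound} gives
$0<d_-<1+X_0$, while
\[
 4mh=N(X_0)=(1+X_0)^2-4(1-m)X_0>(1+X_0)^2 .
\]
At $m=m_*$ the integral in \eqref{eq:boost} is positive for every negative
lower limit. Hence $X_-\to0$ as $m\downarrow m_*$. As $m\uparrow1$, we have
$\KK\to\infty$ and $X_0\to-1$, so $X_-\to-1$ by \eqref{eq:eight-bound}. The
stated limits follow.
\end{proof}

Fix $a>0$. The condition $0<\varepsilon<1/4$ is then $b>2a$. By
Proposition~\ref{prop:closing} and Theorems~\ref{thm:rotating}
and~\ref{thm:eight}, each pair $(q,\varepsilon)$ in
$(\mathbb Q\cap[0,1))\times(0,1/4)$ belongs to exactly one normalized closed
curve, and no other pair occurs. A unique homothety carries this curve to the
given base. Its length is $nL$, with $n=1$ for $q=0$. This completes the
proof of Theorem~\ref{thm:main-classification}.

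\section{The swept tori}
\label{sec:tori}

Consider a closed curve with $q>0$. We use the coordinates
$(\varrho,\varphi,z)$ from the proofs of \cite[Theorems~3.17 and~3.29]{Ko}.
The first two are polar coordinates about the center of rotation, and the
lifted rotations are translations in $\varphi$. The contact form is $dz$
plus a multiple of $d\varphi$, with positive coefficient off the axis. Along
the curve
\begin{equation}
\label{eq:height}
 z_s=-\frac{2f}{\psi+\sqrt{\II(X_-)}} .
\end{equation}
Here $\psi>0$, because $\II(X_-)>0$ and $\psi(0)>0$. Put
\[
 \HH=\log(X_-/X_\circ).
\]
This is a real analytic function on $\UU$. It extends continuously to the
boundary $m=m_q$, where $X_\pm=X_0$ and the curves lie in $H^1$.

\begin{lemma}[The meridian]
\label{lem:meridian}
The swept surface is an embedded torus if and only if $\HH>0$. For $\HH=0$
the meridian meets the axis, and for $\HH<0$ it crosses itself.
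\end{lemma}

\begin{proof}
The radius $\varrho$ is a strictly increasing function of
$|Y|^2=K_s^2+f^2$. Since $(|Y|^2)_s=2\psi K_s$, it is a strictly increasing
function of $K$. Move the origin so that $K(0)=k_-$ and $z(0)=0$. Then $K$ is
even and $z$ is odd. As the curve is closed, $z$ has period $L$, and so
$z(L/2)=0$. The meridian is therefore simple exactly when $z$ has no zero in
$(0,L/2)$.

By \eqref{eq:height}, $f$ takes both signs, so its largest value $f(L/2)$ is
positive. Recall that $f(0)=X_\circ-X_-$. If $f(0)<0$, then $f$, being convex
in $K$, changes sign exactly once on $(0,L/2)$. Hence $z>0$ there. Moreover
$Y$ does not vanish and the meridian is regular, since $f\ne0$ where $K_s=0$.
If $f(0)=0$, then $Y(0)=0$ and the meridian meets the axis. If $f(0)>0$, then
$z$ is negative just after $0$ and positive just before $L/2$, so the two
halves of the meridian cross.
\end{proof}

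\subsection{The threshold in the Heisenberg group}

\begin{lemma}[The flat threshold]
\label{lem:flat-threshold}
There is $q_0\in(0,1)$ such that $\HH(m_q,q)$ has the sign of $q-q_0$.
\end{lemma}

\begin{proof}
On this boundary $X_\pm=X_0\in(0,1)$. By \eqref{eq:normalization},
$X_\circ<1$ and $X_\circ+1/X_\circ=2(X_0+R)$. So $\HH$ has the sign of
$2R-(1/X_0-X_0)$, which is that of
\[
 Z(m)=4X_0^2N(X_0)-(1-X_0^2)^2=3X_0^4-8BX_0^3+6X_0^2-1 .
\]
Since $B<X_0$, we have $Z>(1-X_0^2)(5X_0^2-1)$. Thus $Z>0$ for small $m>0$,
whereas $Z(m_*)=-1$. At a zero of $Z$ the same inequality gives
$X_0^2<1/5$, and then $N(X_0)=(1-X_0^2)^2/(4X_0^2)>4/5$. Also $X_0'\le-1$ by
\eqref{eq:X0}. Therefore
\[
 Z'=12X_0N(X_0)X_0'+16X_0^3\le4X_0\bigl(4X_0^2-3N(X_0)\bigr)<0
\]
at every zero. So there is exactly one zero, and Theorem~\ref{thm:flat} gives
the claim.
\end{proof}

\subsection{The threshold in the special linear group}

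By Theorem~\ref{thm:rotating} we may use $(q,\varepsilon)$ as coordinates on
$\UU$.

\begin{lemma}[Transversality]
\label{lem:transversal}
At every zero of $\HH$ in $\UU$, the derivatives in the coordinates
$(q,\varepsilon)$ satisfy $\partial_\varepsilon\HH<0$ and $\partial_q\HH>0$.
\end{lemma}

\begin{proof}
We compute in the coordinates $(m,q)$. Put $\widetilde S=uw_1-S_0$. We have
$X_\circ=(u_1-u_2)(u_1-u_3)$ and $w_j=1/(u_j^2-d_+)$, so
\[
 \frac{u_1w_1-u_jw_j}{u_1-u_j}=-(u_1u_j+d_+)w_1w_j\qquad(j=2,3).
\]
The formula for $u_j'$ then gives
$(\log X_\circ)'=\frac12\varkappa w_1(uS_0/d_++c/h)-2\mu$. Subtract this from
$(\log X_-)'=\varkappa w_1w_--2\mu$ and use $w_1-w_+=u^2w_1/d_+$. The result,
valid on all of $\UU$ by continuity, is
\begin{equation}
\label{eq:H-prime}
 \HH'=\tfrac12\varkappa w_1\bigl(F+u\widetilde S/d_+\bigr).
\end{equation}

From now on let $X_\circ=X_-$. The affine function $P$ of \eqref{eq:square}
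has the positive values $P(X_-)=\sigma X_-$ and $P(X_+)=uR$. Hence
\[
 P_0:=P(X_0)=\sigma X_0-ud_->0 .
\]
Substitution gives $P(X_1)=u_1(X_--X_1)$ and $P(X_j)=-u_j(X_--X_j)$ for
$j=2,3$. For $m\ne0$, partial fractions therefore yield
\[
 \widetilde S=\sum_{j=1}^3\frac{P(X_j)}{(X_--X_j)(X_0-X_j)}
 =\frac1{d_-}\Bigl(\frac{P\II_X}\II(X_-)-P_0\Lambda\Bigr)
 =\frac{2P_X-P_0\Lambda}{d_-},
\]
where the last step uses \eqref{eq:square}. Inserting \eqref{eq:square} in
$\II_X(X_0)=\Lambda\II(X_0)$ gives $P_0(2P_X-P_0\Lambda)=d_+d_-^2F$. With
\eqref{eq:H-prime} and Lemma~\ref{lem:key} we obtain
\begin{equation}
\label{eq:on-threshold}
 \widetilde S=\frac{d_+d_-F}{P_0}>0,\qquad
 \HH'=\frac{\varkappa\sigma F}{2P_0}>0 .
\end{equation}
The first equality uses only $X_-=X_\circ$, and not the equation
$\Phi_m(X_-)=\Phi_m(X_+)$. It therefore extends by continuity in $(m,u)$ to
$m=0$, and so does \eqref{eq:on-threshold}. Since $\varepsilon'<0$, this
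proves $\partial_\varepsilon\HH<0$.

Let a dot denote $\KK/\pi$ times the derivative in $q$ with $m$ fixed. By
\eqref{eq:Phi} and \eqref{eq:square},
\[
 \dot X_\pm=w_\pm\sqrt{\II(X_\pm)}=w_\pm P(X_\pm),\qquad
 \dot u_j=-\frac{uR}{2d_+u_j}.
\]
Put $\tau=u\sigma+R$. Then $\dot b=-\tau/(2d_+)$ and
$\dot X_\circ/X_\circ=\sigma/(2d_+)$. As $P$ is affine, it follows that
\[
 \dot\HH=\frac\sigma2(F+\Lambda),\qquad
 \frac{\dot\varepsilon}\varepsilon=\frac\tau{d_+b}-\frac{P_0}{d_+d_-}.
\]
We combine these with \eqref{eq:eps-prime} and \eqref{eq:on-threshold}. The
derivative in $q$ with $\varepsilon$ fixed is a positive multiple of
\[
 \dot\HH-\HH'\,\frac{\dot\varepsilon}{\varepsilon'}
 =\frac\sigma{2W}\Bigl(\Lambda W+F\Bigl(\frac\tau{P_0}-S\Bigr)\Bigr).
\]
By Lemmas~\ref{lem:key} and~\ref{lem:W}, it suffices to show that
$\tau/P_0>S$. Now $S=2uw_1-\widetilde S<2u/X_0$. Moreover
$\tau=2u\sigma-a^2$, because $a^2=X_+-X_\circ$, and so
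\[
 \tau X_0-2uP_0=2X_+d_--(d_++d_-)X_0=X_0^2-X_+X_-+d_+d_- .
\]
It remains to check that $X_+X_-<X_0^2$. For $m\le0$ this follows from
\eqref{eq:normalization}, since
\[
 X_+X_\circ=\frac{u^2}{u^2+u\sigma+R}<1\le X_0^2 .
\]
For $m>0$ and $x>1$, changes of variable in \eqref{eq:Phi} give
\[
 \Phi_m(X_0/x)-\Phi_m(X_0x)=2\KK X_0^{3/2}\int_1^x\frac{t-1}{\sqrt t}
 \Bigl(\frac1{\sqrt{N(X_0t)}}-\frac1{\sqrt{t^4N(X_0/t)}}\Bigr)dt .
\]
This is positive, because $|BX_0|<1$ and
$t^4N(X_0/t)-N(X_0t)=(t^2-1)(t^2+1-2BX_0t)$. Taking $x=X_0/X_-$ gives
$\Phi_m(X_0^2/X_-)<2\pi q$, and hence $X_+<X_0^2/X_-$.
\end{proof}

\begin{theorem}[The embeddedness threshold]
\label{thm:threshold}
There is an increasing homeomorphism $q_\circ$ from $[0,1/4)$ onto
$[q_0,1/2)$, real analytic on $(0,1/4)$, such that $\HH$ has the sign of
$q-q_\circ(\varepsilon)$. Moreover $q_\circ(24/169)=1/3$, and so $q_0<1/3$.
\end{theorem}

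\begin{proof}
Fix $q$. By Lemma~\ref{lem:transversal}, $\HH$ has at most one zero in
$0<\varepsilon<1/4$, and there it passes from positive to negative. Its limit
as $\varepsilon\to0$ has the sign of $q-q_0$, by
Lemma~\ref{lem:flat-threshold}.

Let $\varepsilon\to1/4$, that is, $m\to-\infty$. Then $X_2\to0$, $X_0>1$, and
$X_3>1$. On $[0,X_2]$ the ratio of $(X_0-t)/\sqrt{X_3-t}$ to its value at
$t=0$ therefore tends uniformly to $1$. Consequently
\[
 q=\frac{\Phi_m(X_-)}{\Phi_m(X_2)}
 =\frac2\pi\arcsin\sqrt{X_-/X_2}+o(1).
\]
By \eqref{eq:soliton}, $X_\circ/X_2=(u_1-u_3)/(u_1+u_2)\to1/2$. Thus
$\HH\to\log\bigl(2\sin^2(\pi q/2)\bigr)$, which has the sign of $q-1/2$.

It follows that $\HH<0$ for $q<q_0$ and $\HH>0$ for $q>1/2$, whatever
$\varepsilon\in(0,1/4)$ is. By continuity the weak inequalities hold at
$q=q_0$ and $q=1/2$. They are strict there too, since $\HH$ changes sign at
every zero. In particular $q_0<1/2$.

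For $q_0<q<1/2$ there is exactly one zero $\varepsilon_\circ(q)$. By
Lemma~\ref{lem:transversal} it is real analytic with positive derivative. Its
limits at $q_0$ and $1/2$ are $0$ and $1/4$, because $\HH$ has no zero on
those two lines. Let $q_\circ$ be the inverse function, with
$q_\circ(0)=q_0$.

Finally, take $m=0$ and $q=1/3$. Then $u=5/3$, $R=16/9$, $\sigma=8/3$, and
$X_\circ=X_-=1/9$. Here $a^2=8/3$ and $b=13/3$, so $\varepsilon=24/169$.
\end{proof}

With Lemma~\ref{lem:meridian}, this proves part~(1) of
Theorem~\ref{thm:main-tori}.

\begin{proposition}[Knot type]
\label{prop:knot}
Let $q=p/n$ be reduced and $\HH>0$. The curve is embedded. It runs $n$ times
around the meridian of its torus and $p-n$ times around the axis. Its
Thurston--Bennequin number is $-n(n-p)$, and its rotation number is $p$ when
it is oriented so that $\Theta>0$.
\end{proposition}

\begin{proof}
The meridian is simple and is traversed once per curvature period. A shift by
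$j$ periods rotates the curve through $2\pi jp/n$. So the curve is embedded.
The turning number of its projection is $n\rho/(2\pi)=p$, and this is the
Legendrian rotation number.

The point $(f,K_s)$ goes once clockwise around the origin in each period,
since $f<0$ at $k_-$ and $f>0$ at $k_+$. Thus $Y=fT+K_sJT$ has degree $p-n$
along the projection. As $Y$ is a rotation field, this degree is the winding
number about the center.

By \eqref{eq:height}, the meridian rises at its innermost point and descends
at its outermost point. It therefore has linking number $+1$ with the core
circle oriented by increasing $\varphi$. The field $\partial_\varphi$ is
tangent to the torus and transverse to the contact planes. Hence the contact
framing is the framing given by the torus, and the Thurston--Bennequin number
is $n(p-n)$.
\end{proof}

For $p=n-1$ these curves are unknots. The torus knots in the proposition have
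the same invariants, up to orientation, as the Legendrian curves of constant
curvature in the $3$-sphere described in \cite[Section~2]{CIM}.

\subsection*{Scope and outlook}
Theorems~\ref{thm:main-classification} and~\ref{thm:main-tori} settle the
closing problem and the embeddedness of the swept tori in both noncompact
models. We have not determined the knot types below the threshold, where the
meridian crosses itself, and we do not discuss stability. In the $3$-sphere
the holonomy need only be rational, so closure imposes two independent
rationality conditions and the classification takes a different form. For
that case we refer to \cite{CIM}.

\begin{thebibliography}{99}

\bibitem{ACCG}
G.~Arreaga, R.~Capovilla, C.~Chryssomalakos, and J.~Guven,
\emph{Area-constrained planar elastica}, arXiv:cond-mat/0103262.

\bibitem{CI}
A.~Calini and T.~Ivey,
\emph{Finite-gap solutions of the vortex filament equation: isoperiodic
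deformations}, arXiv:nlin/0612065.

\bibitem{CIM}
A.~Calini, T.~Ivey, and E.~Musso,
\emph{mKdV-related flows for Legendrian curves in the pseudohermitian
$3$-sphere}, SIGMA \textbf{20} (2024), 027, 30~pp.

\bibitem{GS}
P.~G. Grinevich and M.~U. Schmidt,
\emph{Period preserving nonisospectral flows and the moduli space of periodic
solutions of soliton equations}, Phys. D \textbf{87} (1995), 73--98.

\bibitem{HSW}
F.~Hauser, C.~Scharrer, and A.~West,
\emph{Existence and convergence of the area-constrained elastic flow},
arXiv:2606.30301.

\bibitem{He}
L.~Heller,
\emph{Constrained Willmore tori and elastic curves in $2$-dimensional space
forms}, arXiv:1303.1445.

\bibitem{KSS}
M.~Kilian, M.~U. Schmidt, and N.~Schmitt,
\emph{Flows of constant mean curvature tori in the $3$-sphere: the
equivariant case}, J. Reine Angew. Math. \textbf{707} (2015), 45--86.

\bibitem{Ko}
S.~Kobayashi,
\emph{Hamiltonian Legendrian curve flows in Sasakian $3$-space forms: mKdV
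equations and pseudo-Hermitian geometry}, arXiv:2611.39360.

\bibitem{LS}
J.~Langer and D.~A. Singer,
\emph{The total squared curvature of closed curves},
J. Differential Geom. \textbf{20} (1984), 1--22.

\bibitem{MMY}
M.~Murai,
\emph{Global structure of plane closed elastic curves} (joint work with
W.~Matsumoto and S.~Yotsutani), RIMS K\^oky\^uroku \textbf{1856}.

\end{thebibliography}

\end{document}
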